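# A short proof that traces on logarithmically closed ideals are spectral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sukochev and Zanin proved that every trace on an ideal closed under logarithmic submajorization is spectral. They also described the commutator subspace of such an ideal, and characterized the spectral positive traces on an arbitrary ideal. We give short, self-contained proofs of these theorems at full strength. The analytic step is one application of Carathéodory's inequality to an $n\times n$ determinant.

## 1. Introduction

Let $H=\ell_2$, with standard basis $(e_n)_{n\ge1}$, and identify bounded sequences with diagonal operators. An *ideal* is a two-sided ideal $\mathcal I$ of $\mathcal L(H)$ consisting of compact operators. Its commutator subspace $\operatorname{Com}(\mathcal I)$ is the linear span of all $[A,B]=AB-BA$ with $A\in\mathcal I$ and $B\in\mathcal L(H)$. A *trace* is a linear functional on $\mathcal I$ vanishing on $\operatorname{Com}(\mathcal I)$. No continuity is assumed.

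Write $\mu(T)=(\mu_n(T))_{n\ge1}$ for the singular values of $T$. For compact $T$, let $\lambda(T)$ list the nonzero eigenvalues with algebraic multiplicity, in any order of decreasing modulus, padded with zeros if necessary. ("Decreasing" is always meant weakly.) Put $(Cx)_n=(x_1+\dots+x_n)/n$, and write
$$B\prec\prec_{\log}A\quad\text{if}\quad \prod_{k\le n}\mu_k(B)\le\prod_{k\le n}\mu_k(A)\quad\text{for all }n.$$
Let $LE(\mathcal I)$ be the set of all $B$ such that $B\prec\prec_{\log}A$ for some $A\in\mathcal I$. The ideal $\mathcal I$ is *logarithmically closed* if $LE(\mathcal I)=\mathcal I$.

We prove the following main results of Sukochev and Zanin.

**Theorem 1** ([SZ, Theorems 7 and 8]). *Let $\mathcal I$ be an ideal.*

*(a) If $\mathcal I$ is logarithmically closed and $T\in\mathcal I$, then*
$$T\in\operatorname{Com}(\mathcal I)\iff C\lambda(T)\in\mathcal I .$$
*Moreover, $\lambda(T)\in\mathcal I$, and $\varphi(T)=\varphi(\lambda(T))$ for every trace $\varphi$ on $\mathcal I$.*

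*(b) If $\mathcal I$ is not logarithmically closed, then $\lambda(T)\notin\mathcal I$ for some $T\in\mathcal I$.*

Call a positive trace $\varphi$ on $\mathcal I$ *log-monotone* if $\varphi(B)\le\varphi(A)$ for all positive $A,B\in\mathcal I$ with $B\prec\prec_{\log}A$.

**Theorem 2** ([SZ, Theorem 10]). *Let $\varphi$ be a positive trace on an ideal $\mathcal I$.*

*(a) If $\varphi(T)=\varphi(\lambda(T))$ whenever $T,\lambda(T)\in\mathcal I$, then $\varphi$ is log-monotone.*

*(b) If $\varphi$ is log-monotone, then it extends to a positive trace $\psi$ on $LE(\mathcal I)$, which is the least logarithmically closed ideal containing $\mathcal I$. Moreover, $\varphi(T)=\psi(\lambda(T))$ for all $T\in\mathcal I$.*

### Earlier work

For normal operators in an arbitrary ideal, the commutator criterion is due to Dykema, Figiel, Weiss and Wodzicki [DFWW]; see also [K, Theorem 3.1]. Kalton [K] proved it for all operators in geometrically stable ideals. Dykema and Kalton [DK] showed that it can fail in other ideals. A textbook account of the subject is [LSZ, Chapter 5].

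The only route to the full theorems known to me is that of [SZ]. It combines:

1. Ringrose's decomposition of a compact operator into a normal and a quasi-nilpotent part;
2. Kalton's estimate [K, Theorem 2.7], which rests on a specially constructed subharmonic function and on plurisubharmonicity of eigenvalue sums;
3. product estimates for a nonlinear transform of singular value sequences [SZ, Section 3];
4. the criterion for normal operators;
5. for the converse statements and the extension, the converse of Weyl's inequality from [DK] and the Kalton–Sukochev theorem on uniform submajorization [KS].

The recent papers [APRS, NPS] construct spectral traces on Banach space ideals with eigenvalue decay $O(1/n)$. They use regularized infinite determinants and subharmonicity, and their arguments use that decay.

### What is new

The contribution is a direct proof of the following inequality, and the resulting route to Theorems 1 and 2. For compact $T$, fix a Schmidt expansion
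$$T=\sum_{k\ge1}\mu_k(T)\langle\cdot,\xi_k\rangle\eta_k$$
with infinite orthonormal sequences $(\xi_k)$ and $(\eta_k)$. Let $P_n$ be the orthogonal projection onto $\operatorname{span}(\xi_1,\dots,\xi_n)$.

**Theorem 3.** *For every compact $T$, the sequence*
$$\delta_n=\frac1n\Big(\operatorname{Tr}(TP_n)-\sum_{k\le n}\lambda_k(T)\Big)$$
*satisfies $\delta\prec\prec_{\log}9\,(T\oplus T\oplus T)$.*

Its proof takes about a page (Section 3) and replaces items 1–3 together. The corresponding estimate in [SZ, Proposition 27] concerns a quasi-nilpotent $Q$ and has right-hand side $(1600e\,Q)^{\oplus4}$.

Items 4 and 5 are not imported either. We prove the required form of the commutator criterion and the converse of Weyl's inequality, and uniform submajorization is not needed.

### Sources of the ideas

Finite-rank perturbation determinants go back to Weinstein and Aronszajn [Ka, §IV.6], and are used to count eigenvalues in [DHHK]. The function $L_T$ below is the error term in Kalton's estimate. The expression $\lambda-1/\bar\lambda$ in Section 3 also appears in [APRS, NPS], through a Fourier coefficient of the logarithm of a regularized determinant.

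The auxiliary arguments are streamlined versions of known ones. Lemma 5 reformulates the criterion of [DFWW] in the spirit of [DK] and of Pietsch's finite-rank approach [Pi]. Lemma 6 is Horn's theorem [H], extended to compact operators in [DK], and is proved by a $2\times2$ reduction familiar from matrix analysis [JHL]. The extension argument uses Pedersen's form of the Riesz decomposition [Pe].

## 2. Standard facts

Besides elementary complex analysis and the spectral theorem, we use three textbook facts.

**(F1)** An ideal $\mathcal I$ is closed under adjoints and finite direct sums (identifying $H\oplus H$ with $H$), and is spanned by its positive elements. If $A\in\mathcal I$ and $\mu(B)\le\mu(A)$, then $B\in\mathcal I$. In particular, $(\mu_{\lceil n/2\rceil}(A))_n=\mu(A\oplus A)\in\mathcal I$.

**(F2)** Weyl's inequality: $\lambda(T)\prec\prec_{\log}T$ for compact $T$ [W].

**(F3)** Nonzero eigenvalues are continuous [Ka, §IV.3]. Precisely, let compact operators $T_N$ converge to $T$ in norm. Let $D$ be a closed disc that does not contain $0$ and has no eigenvalue of $T$ on its boundary. Then for large $N$, the operators $T_N$ and $T$ have the same number of eigenvalues in $D$, counted with multiplicity.

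If $A$ is compact and $B\prec\prec_{\log}A$, then $B$ is compact, since $\mu_n(B)\le(\prod_{k\le n}\mu_k(A))^{1/n}\to0$.

For compact $A$ and $t>0$, put
$$L_A(t)=\sum_{k\ge1}\log_+\frac{\mu_k(A)}t,\qquad\text{where }\log_+x=\log\max(1,x).$$
This function is decreasing, and $L_{A\oplus B}=L_A+L_B$. Also,
$$e^{L_A(t)}=\max_{n\ge0}\;t^{-n}\prod_{k\le n}\mu_k(A),\qquad \prod_{k\le n}\mu_k(A)=\inf_{t>0}\;t^ne^{L_A(t)}.$$
For the second identity take $t=\mu_n(A)$, or let $t\to0$ if $\mu_n(A)=0$. Hence, for compact $A$ and $B$,
$$B\prec\prec_{\log}A\iff L_B(t)\le L_A(t)\ \text{ for all }t>0.\tag{1}$$

## 3. Proof of Theorem 3

Abbreviate $\mu_k=\mu_k(T)$, $\lambda_k=\lambda_k(T)$ and $L=L_T$.

**Lemma 4.** *If $t>0$ and $t\ge\max(\mu_n,|\lambda_n|)$, then*
$$|\delta_n|\le t\Big(5+\frac{4L(t)}n\Big).$$

*Proof.* By scaling, assume $t=1/2$. Then $R=T(1-P_n)$ has norm at most $1/2$. For $|z|<2$, consider
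$$X(z)=(1-zR)^{-1}(1-zT)=1-z(1-zR)^{-1}TP_n$$
and the holomorphic function
$$f(z)=\det\big(\langle X(z)\xi_k,\xi_j\rangle\big)_{j,k\le n}.$$
Clearly $f(0)=1$ and $f'(0)=-\operatorname{Tr}(TP_n)$.

For $|z|\le1$, the $k$-th column has norm at most $1+2\mu_k\le2\max(1,\mu_k/t)$. Hadamard's determinant inequality gives
$$|f(z)|\le M:=2^ne^{L(t)}\qquad(|z|\le1).$$

The zeros of $f$ in $|z|<2$, with multiplicity, are the numbers $1/\lambda_k$ with $|\lambda_k|>1/2$. To see this, suppose first that $T$ has finite rank. Since $X(z)$ is the identity on $\ker P_n$, it is block triangular, and
$$f(z)=\det X(z)=\frac{\det(1-zT)}{\det(1-zR)}.$$
The denominator does not vanish, so the claim holds in this case. In general, apply this to $TP_N$ and let $N\to\infty$. The corresponding functions converge to $f$ locally uniformly, so Hurwitz's theorem and (F3) give the claim.

Now divide out the zeros in the unit disc:
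$$g(z)=f(z)\prod_{|\lambda_k|>1}\frac{\bar\lambda_k-z}{1-\lambda_kz}.$$
The function $g$ is holomorphic in $|z|<2$, has no zeros in $|z|<1$, and satisfies $|g(0)|\ge1$. On the unit circle $|g|=|f|$, so $|g|\le M$ in the unit disc.

Thus a branch $h$ of $\log(M/g)$ is holomorphic in the unit disc, with $\operatorname{Re}h\ge0$ and $\operatorname{Re}h(0)\le\log M$. The identity
$$rh'(0)=\frac1\pi\int_0^{2\pi}e^{-i\theta}\operatorname{Re}h(re^{i\theta})\,d\theta\qquad(0<r<1)$$
gives Carathéodory's inequality $|h'(0)|\le2\operatorname{Re}h(0)$. Computing $h'(0)=-g'(0)/g(0)$, we obtain
$$\Big|\operatorname{Tr}(TP_n)-\sum_{|\lambda_k|>1}\big(\lambda_k-1/\bar\lambda_k\big)\Big|\le2\log M .$$

Since $|\lambda_n|\le1/2$, only indices $k<n$ occur in this sum. It therefore differs from $\sum_{k\le n}\lambda_k$ by $n$ terms of modulus at most $1$: the term $1/\bar\lambda_k$ if $|\lambda_k|>1$, and the term $\lambda_k$ otherwise. Hence
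$$n|\delta_n|\le n+2\log M=(1+2\log2)n+2L(t)\le\tfrac12\big(5n+4L(t)\big).\qquad\square$$

*Proof of Theorem 3.* Fix $s>0$. For each $n$, apply Lemma 4 with $t=\max(s,\mu_n,|\lambda_n|)$. Since $L(t)\le L(s)$,
$$|\delta_n|\le9\max(s,\mu_n,|\lambda_n|)\,\max\Big(1,\frac{L(s)}n\Big).$$
Therefore
$$\log_+\frac{|\delta_n|}{9s}\le\log_+\frac{\mu_n}s+\log_+\frac{|\lambda_n|}s+\log_+\frac{L(s)}n .$$

Sum over $n$. The first sum on the right equals $L(s)$. The second is at most $L(s)$, by (F2) and (1). The third is at most $\int_0^\infty\log_+(L(s)/x)\,dx=L(s)$. Thus
$$\sum_{n\ge1}\log_+\frac{|\delta_n|}{9s}\le3L(s)=L_{T\oplus T\oplus T}(s)\qquad\text{for all }s>0 .$$
In particular $\delta_n\to0$, and (1) completes the proof. $\square$

**Remark.** Only finite-dimensional traces and determinants were used, and Lidskii's theorem follows at once. For trace class $T$, integrating the last inequality over $s>0$ gives $\sum|\delta_n|\le27\|T\|_1$. Since $n\delta_n\to\operatorname{Tr}T-\sum_k\lambda_k$, this limit must be zero.

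## 4. Commutators and the proof of Theorem 1(a)

Let $\mathcal I$ be any ideal. Write $A\equiv B$ if $A-B\in\operatorname{Com}(\mathcal I)$. For $A\in\mathcal I$ and an isometry $V$, we have $VAV^*-A=[VA,V^*]$, so
$$VAV^*\equiv A.\tag{2}$$
A self-adjoint $A\in\mathcal I$ has the form $V\lambda(A)V^*$ with $V$ an isometry, so
$$A\equiv\lambda(A)\qquad(A=A^*\in\mathcal I).\tag{3}$$

Let $\mathcal D$ be the space of sequences that belong to $\mathcal I$. By (F1), if $y\in\mathcal D$ and $|x|\le|y|$, then $x\in\mathcal D$.

Call a sequence of operators $(F_n)$ an *approximation* of $T\in\mathcal I$ if
$$\sup_n\frac{\operatorname{rank}F_n}n<\infty\qquad\text{and}\qquad(\|T-F_n\|)_n\in\mathcal D.$$
For example, $(TP_n)$ is an approximation. Define
$$\tau(T)=\Big(\frac{\operatorname{Tr}F_n}n\Big)_n+\mathcal D\ \in\ \mathbb C^{\mathbb N}/\mathcal D .$$
This does not depend on the approximation, because
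$$|\operatorname{Tr}(F_n-F_n')|\le\operatorname{rank}(F_n-F'_n)\,\big(\|T-F_n\|+\|T-F'_n\|\big).$$
Consequently $\tau$ is linear.

If $d\in\mathcal D$ and $|d|$ is decreasing, the truncations $(d_1,\dots,d_n,0,\dots)$ form an approximation of $d$. Hence
$$\tau(d)=Cd+\mathcal D.\tag{4}$$

**Lemma 5.** *For every ideal $\mathcal I$, we have $\ker\tau=\operatorname{Com}(\mathcal I)$.*

*Proof.* If $(F_n)$ approximates $A$, then the trace-zero operators $[F_n,B]$ approximate $[A,B]$. So $\tau$ vanishes on $\operatorname{Com}(\mathcal I)$.

Conversely, suppose $\tau(T)=0$. By (3), $T\equiv d+id'$, where $d=\lambda(\operatorname{Re}T)$ and $d'=\lambda(\operatorname{Im}T)$ are real. By (4), $Cd+iCd'\in\mathcal D$, so both $Cd$ and $Cd'$ lie in $\mathcal D$. We show that $d\equiv0$; the same argument applies to $d'$.

*A decreasing majorant.* Put $c=Cd$ and
$$a_n=\max\big(\mu_{\lceil n/2\rceil}(c),\,|d_{\lceil n/2\rceil}|\big).$$
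The sequence $a$ is decreasing, and lies in $\mathcal D$ by (F1). There are at least $\lceil n/2\rceil$ indices $m$ with $\lceil n/2\rceil\le m\le n$, so one of them has $|c_m|\le\mu_{\lceil n/2\rceil}(c)$. Since $c_n$ is a convex combination of $c_m,d_{m+1},\dots,d_n$, we get $|c_n|\le a_n$.

*The dyadic averages of $d$.* For $j\ge0$, let $\Delta_j=\{2^j,\dots,2^{j+1}-1\}$. Define
$$x_n=2^{-j}\sum_{k<2^{j+1}}d_k\qquad(n\in\Delta_j).$$
Then $|x_n|\le2|c_{2^{j+1}-1}|\le2a_n$, so $x\in\mathcal D$. Define isometries by $V_0e_n=e_{2n}$ and $V_1e_n=e_{2n+1}$. By (2),
$$b:=x-\tfrac12\big(V_0xV_0^*+V_1xV_1^*\big)\equiv0 .$$
The operator $b$ is diagonal, and its value on $\Delta_j$ is
$$2^{-j}\sum_{k<2^{j+1}}d_k-2^{-j}\sum_{k<2^j}d_k,$$
the average of $d$ over $\Delta_j$.

*The remainder.* On $\Delta_j$, the real sequence $r=d-b$ has sum zero and modulus at most $2|d_{2^j}|$. Enumerate $\Delta_j$ as $n_1,\dots,n_p$, at each step choosing an unused term of $r$ whose product with the current partial sum is nonpositive. This is possible because the total is zero. The partial sums
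$$y_{n_i}:=r_{n_1}+\dots+r_{n_i}$$
then have modulus at most $2|d_{2^j}|$.

Doing this on every block defines a sequence $y$. Since $\lceil n/2\rceil\le2^j$ for $n\in\Delta_j$, we have $|y|\le2a$, so $y\in\mathcal D$. On each block $y_{n_p}=0$, so $r_{n_i}=y_{n_i}-y_{n_{i-1}}$ for all $i$, with the convention $n_0=n_p$. Hence $r=y-UyU^*$ for a permutation operator $U$. By (2), $r\equiv0$, and so $d=b+r\equiv0$. $\square$

*Proof of Theorem 1(a).* Let $\mathcal I$ be logarithmically closed and $T\in\mathcal I$. Then $\lambda(T)\in\mathcal D$ by (F2), and $\delta\in\mathcal D$ by Theorem 3. Using the approximation $(TP_n)$ and then (4), we get
$$\tau(T)=C\lambda(T)+\mathcal D=\tau(\lambda(T)).$$
By Lemma 5, the first equality is the commutator criterion. The second gives $T\equiv\lambda(T)$, so every trace takes the same value on $T$ and on $\lambda(T)$. $\square$

## 5. The converse and positive traces

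**Lemma 6.** *Let $A$ be compact, and let $y$ be a decreasing nonnegative sequence with $y\prec\prec_{\log}A$. Then $\lambda(WA)=y$ for some partial isometry $W$.*

*Proof.* If $y=0$, take $W=0$. Otherwise we perform the following step, which makes sense for a compact operator between any two infinite-dimensional Hilbert spaces.

Write $A=\sum_k x_k\langle\cdot,\xi_k\rangle\eta_k$ with $x=\mu(A)$, and choose $m$ with $x_m\ge y_1>x_{m+1}$. By continuity, there are unit vectors
$$u\in\operatorname{span}(\xi_m,\xi_{m+1}),\qquad v\in\operatorname{span}(\eta_m,\eta_{m+1})$$
with $Au=y_1v$. Complete $u$ and $v$ to orthonormal bases of these two planes. The corresponding $2\times2$ block of $A$ is triangular, with first diagonal entry $y_1$ and determinant of modulus $x_mx_{m+1}$. So the compression $A':u^\perp\to v^\perp$ of $A$ has singular values
$$x_1,\ \dots,\ x_{m-1},\ \frac{x_mx_{m+1}}{y_1},\ x_{m+2},\ \dots$$
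These are in decreasing order, since the new entry lies in $[x_{m+1},x_m]$.

The product of the first $k$ of them is at least $y_1^k$ if $k<m$, and equals $x_1\cdots x_{k+1}/y_1$ if $k\ge m$. In both cases it is at least $y_2\cdots y_{k+1}$. Thus $(y_2,y_3,\dots)\prec\prec_{\log}A'$.

Repeat the step as long as $y_k>0$. This produces finite or infinite orthonormal systems $(u_k)$ and $(v_k)$ with
$$Au_k\in y_kv_k+\operatorname{span}(v_1,\dots,v_{k-1}).$$
Put $W=\sum_k\langle\cdot,v_k\rangle u_k$, and let $E_n$ be the projection onto the span of the $u_k$ with $k\le n$. The operator $E_nWA$ has range in $E_nH$ and is triangular there, so
$$\lambda(E_nWA)=(y_1,\dots,y_n,0,\dots).$$
Since $A$ is compact, $E_nWA\to WA$ in norm. By (F3), $\lambda(WA)=y$. $\square$

*Proof of Theorem 1(b).* Choose $A\in\mathcal I$ and $B\notin\mathcal I$ with $B\prec\prec_{\log}A$. Lemma 6 gives $WA\in\mathcal I$ with $\lambda(WA)=\mu(B)\notin\mathcal I$. $\square$

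*Proof of Theorem 2(a).* Let $A,B\in\mathcal I$ be positive, with $B\prec\prec_{\log}A$. By Lemma 6, choose a partial isometry $W$ with $\lambda(WA)=\mu(B)$. The hypothesis and (3) give $\varphi(WA)=\varphi(B)$. Since $\varphi$ is positive, it is real on self-adjoint operators, so also $\varphi(AW^*)=\varphi(B)$.

With the projection $Q=1-W^*W$, the trace property gives
$$\varphi(WAW^*)=\varphi(A)-\varphi(QAQ)\le\varphi(A).$$
Therefore
$$0\le\varphi\big((1-W)A(1-W)^*\big)\le2\varphi(A)-2\varphi(B).\qquad\square$$

*Proof of Theorem 2(b).* The set $LE(\mathcal I)$ is closed under left and right multiplication, since $\mu(XBY)\le\|X\|\|Y\|\mu(B)$. It is closed under direct sums, by (1) and the additivity of $L$. It is then closed under sums, since $B_1+B_2=J^*(B_1\oplus B_2)J$ with $J\xi=(\xi,\xi)$. So it is an ideal. By transitivity of $\prec\prec_{\log}$, it is the least logarithmically closed ideal containing $\mathcal I$.

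For positive $X\in LE(\mathcal I)$, define, as in [SZ],
$$\psi(X)=\sup\{\varphi(B):B\in\mathcal I,\ 0\le B\le X\}.$$
If $X\prec\prec_{\log}A\in\mathcal I$, log-monotonicity gives $\psi(X)\le\varphi(|A|)<\infty$. Directly from the definition, $\psi$ is nonnegative, positively homogeneous, unitarily invariant and superadditive, and it agrees with $\varphi$ on positive elements of $\mathcal I$.

To prove subadditivity, let $X_1,X_2\in LE(\mathcal I)$ be positive, and let $B\in\mathcal I$ satisfy $0\le B\le X_1+X_2$. Since $\|B^{1/2}\xi\|\le\|(X_1+X_2)^{1/2}\xi\|$ for all $\xi$, there is a contraction $K$ with $B^{1/2}=K(X_1+X_2)^{1/2}$. Put $Z_i=KX_i^{1/2}$. Then
$$B=Z_1Z_1^*+Z_2Z_2^*,\qquad Z_i^*Z_i\le X_i .$$
We have $\mu(Z_i^*Z_i)=\mu(Z_iZ_i^*)\le\mu(B)$. So $Z_i^*Z_i$ and $Z_iZ_i^*$ lie in $\mathcal I$, and by (3) they have the same value under $\varphi$. Hence
$$\varphi(B)=\varphi(Z_1^*Z_1)+\varphi(Z_2^*Z_2)\le\psi(X_1)+\psi(X_2).$$

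Thus $\psi$ is additive on the positive cone, and it extends to a positive, unitarily invariant linear functional on $LE(\mathcal I)$. Unitary invariance gives $\psi(UX)=\psi(XU)$ for every unitary $U$. Since unitaries span $\mathcal L(H)$, the functional $\psi$ is a trace.

Finally, Theorem 1(a) applied to $LE(\mathcal I)$ gives $\varphi(T)=\psi(T)=\psi(\lambda(T))$ for all $T\in\mathcal I$. $\square$

Theorems 1(a) and 2(a) together show that every positive trace on a logarithmically closed ideal is log-monotone, which is [SZ, Corollary 11].
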